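\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\begin{document}

\title{Fulton's Reality Question for the Primitive Tropical Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The refined invariants of Mikhalkin give lower bounds for the number of real rational curves in a toric surface with prescribed points on the toric boundary. We study the opposite question: can all the complex solutions be real? We answer it for every degree made of primitive vectors of which all but one lie in an open half-plane. These are the degrees of the tropical vertex with a primitive outgoing end. Four explicit families of degrees admit configurations with only real solutions. For every other degree, every real configuration, with any number of conjugate pairs, lies on a non-real curve. We also bound the number of non-real curves from below by counting points in a zonotope. Both results follow from a Gauss--Lucas type theorem for the critical values of Laurent polynomials in several variables.
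\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Rational curves through points of the toric boundary}

Fix a lattice $N$ of rank $2$ with dual $M$, and a generator $\omega$ of $\Lambda^2M$. A \emph{degree} is a family $\Delta=(n_0,n_1,\dots,n_m)$ of primitive vectors of $N$ which span the plane and add up to zero. It determines a lattice polygon $P_\Delta$, whose primitive boundary segments have outer normals $n_i$, and a toric surface $\CC\Delta$, which we endow with its standard real structure.

A \emph{configuration} is a family $\cP=(p_0,\dots,p_m)$ of distinct points, where $p_i$ lies in the open orbit of the toric divisor of $n_i$. The monomial $\chi^{\iota_{n_i}\omega}$ is a coordinate on this orbit, and its value $\mu_i\in\CC^*$ at $p_i$ is the \emph{moment} of $p_i$. We always assume the Menelaus condition $\prod_0^m\mu_i=(-1)^{m+1}$. The configuration is \emph{real} if it is invariant under conjugation, and \emph{totally real} if all its points are real. We write $\cS^\CC(\cP)$ for the set of irreducible rational curves which meet the toric boundary exactly at $\cP$, transversally.

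\begin{defi}
The degree $\Delta$ is \emph{pointed} if $n_1,\dots,n_m$ lie in an open half-plane.
\end{defi}

Equivalently, the side of $P_\Delta$ normal to $n_0$ has lattice length one, and its two adjacent angles add up to less than $\pi$. For a pointed degree, $\cS^\CC(\cP)$ is the set of curves counted by the tropical vertex of M.~Gross, R.~Pandharipande and B.~Siebert \cite{GPS}, with incoming rays $n_1,\dots,n_m$ and a primitive outgoing ray.

\begin{expl}\label{ex:ab}
Let $a,b$ be coprime positive integers, and let $\Delta_{a,b}$ consist of $n_0=(-a,-b)$, of $a$ copies of $(1,0)$ and of $b$ copies of $(0,1)$. The problem is to find the curves $t\mapsto(A(t),B(t))$, with $A$ and $B$ polynomials of degrees $a$ and $b$, which pass through $a$ given points of the vertical axis and $b$ given points of the horizontal axis. The point $p_0$ is then fixed by the Menelaus condition. For $(a,b)=(d-1,d)$, these are plane curves of degree $d$ with a prescribed flex of maximal order.
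\end{expl}

\subsection{Lower and upper bounds for real curves}

The number of real curves in $\cS^\CC(\cP)$ depends on the real configuration $\cP$. Since the work of J.-Y.~Welschinger \cite{Wel} and of I.~Itenberg, V.~Kharlamov and E.~Shustin \cite{IKS}, lower bounds for such numbers have been obtained from invariant signed counts. For points on the toric boundary, the signed count can be refined.

\begin{theo}[Mikhalkin \cite{Mik}]
Let $\cP$ be a generic totally real configuration. The signed count of oriented real rational curves of degree $\Delta$ and given quantum index, passing through $p_i$ or $-p_i$ for every $i$, does not depend on $\cP$.
\end{theo}

G.~Mikhalkin computed these invariants tropically. T.~Blomme \cite{Blo1,Blo2} computed their analogues for configurations with imaginary points, and Itenberg and Shustin \cite{IS} extended them to genus $1$ and $2$.

The basic question about upper bounds goes back to W.~Fulton \cite{Ful}: how many solutions of an enumerative problem can be real, and in particular can all of them be real? They can for conics tangent to five conics \cite{RTV}, for Schubert problems on Grassmannians \cite{Vak}, and for rational cubics through eight points; see the survey \cite{Sot}. A positive answer needs only one configuration, usually a very degenerate one. A negative answer has to deal with all configurations, so it cannot be read from a tropical limit. Fewnomial bounds \cite{Kho,BS} do hold for all configurations, and they give a negative answer when $P_\Delta$ is very large compared with $m$. They grow exponentially with $m^2$, however, and give nothing for large $a,b$ in Example \ref{ex:ab}, where there are fewer than $m^m$ complex solutions.

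\subsection{Maximal degrees}

We answer Fulton's question for all pointed degrees. In the next statement an exponent denotes repetition.

\begin{theo}\label{main}
Let $\Delta$ be a pointed degree. Suppose that, for some basis $(u,v)$ of $N$ and some $k\geqslant1$, the family $(n_1,\dots,n_m)$ is up to order one of the following:
\begin{enumerate}[label=(\roman*)]
\item $(u^k,\,v)$;
\item $(u^k,\,u+2v)$, with $k$ even;
\item $(u^k,\,v,\,v)$, with $k$ odd;
\item $(u^k,\,u+v,\,v)$, with $k$ even.
\end{enumerate}
Then there is a non-empty open set of totally real configurations $\cP$ for which all the curves of $\cS^\CC(\cP)$ are real.

For every other pointed degree, and for every real configuration $\cP$, the set $\cS^\CC(\cP)$ contains a curve which is not real. One can choose it so that its tangent line at the real point $p_0$ is not real.
\end{theo}

The second part needs no genericity assumption, and allows any number of conjugate pairs on any divisors. The polygons of the four families have lattice width at most $2$, which gives the following.

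\begin{coro}
If $\Delta$ is pointed and $P_\Delta$ has lattice width at least $3$, the curves through a real configuration are never all real. For $\Delta_{a,b}$, they can all be real if and only if $\min(a,b)\leqslant2$.
\end{coro}

The method also counts non-real curves. Consider the zonotope
$$Z_\Delta=\sum_{1\leqslant i<j\leqslant m}|\omega(n_i,n_j)|\cdot[\mathbf e_i,\mathbf e_j]\subset\RR^m,$$
where $(\mathbf e_i)$ is the canonical basis. Translating a real configuration by a real element of the torus, we may assume that $\mu_0=1$. We write $\ii=\sqrt{-1}$, and let $z(\cP)$ be the number of points $s$ in the relative interior of $Z_\Delta$ such that $e^{\ii\pi s_i}=\mu_i/|\mu_i|$ for $1\leqslant i\leqslant m$. For a totally real configuration, these are the interior lattice points whose parities are given by the signs of the moments.

\begin{theo}\label{count}
Let $\Delta$ be pointed and let $\cP$ be a generic real configuration. Then $\cS^\CC(\cP)$ contains at least $2z(\cP)$ non-real curves.

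In particular, for $\Delta_{d,d+1}$ with $d$ large, every generic real configuration lies on at least $(d/5)^{2d}$ non-real curves, out of at most $(d+1)^{2d}$ curves.
\end{theo}

\begin{rem}
Both the half-plane condition and the primitivity of $n_0$ are used in the proof. Our results therefore do not cover plane curves of degree $d$ meeting each coordinate line at $d$ points. They do not cover constraints in the interior of the surface either, and we do not settle Fulton's question for rational plane curves through $3d-1$ general points.
\end{rem}

The idea is to view the curves as the critical points of a Laurent polynomial $W$, whose critical values are their slopes at $p_0$. If $W$ is real and all its critical values are real, then every real orthant must contain a critical point. The orthants correspond to orientations of a graph, and an orthant can contain a critical point only if its orientation has no directed cycle.

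Several ingredients are borrowed. The function $W$ is the mirror potential \cite{Giv,HV} of a toric moduli space of quiver representations, and its critical equations are Batyrev's relations \cite{Bat}. At the level of numbers, the link between these quivers and the tropical vertex is due to \cite{GP,RW,Bou}. The critical point in the positive orthant of a Laurent polynomial with positive coefficients was studied by S.~Galkin \cite{Gal}. Theorem \ref{alternative} is a min-max argument in the manner of \cite{GhP}. The cycles of Section \ref{sec:counting} are the mirrors of line bundles of \cite{Iri}, and the proof of their independence follows the one for Mellin--Barnes integrals in \cite{Beu}.

Section \ref{sec:curves} constructs $W$ and controls it at infinity. Section \ref{sec:morse} proves the two theorems on critical values. Section \ref{sec:graphs} contains the combinatorics, and Section \ref{sec:proofs} proves Theorems \ref{main} and \ref{count}.

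\section{Rational curves as critical points}\label{sec:curves}

From now on $\Delta$ is pointed and $\mu_0=1$. Since $n_0$ occurs only once in $\Delta$, the point $p_0$ of a real configuration is real, so this normalization does not affect reality.

\subsection{The graph of a degree}

Put $\omega_{ij}=\omega(n_i,n_j)$. Let $G$ be the graph with vertices $1,\dots,m$ and with $\omega_{ij}$ edges directed from $i$ to $j$ whenever $\omega_{ij}>0$. Let $E$ be its set of edges. We write $a\colon i\to j$ for an edge $a$ with tail $i$ and head $j$.

Two vertices are adjacent unless they carry the same vector, so $G$ is connected. The vectors lie in an open half-plane and can be ordered by their arguments. Hence there are real numbers $h_i$ such that
\begin{equation}\label{height}
h_i>h_j\quad\text{for every edge } i\to j.
\end{equation}
With this ordering, $|E|=\sum_{i<j}\omega_{ij}$ is twice the area of $P_\Delta$. By Pick's formula $|E|\equiv m+1 \pmod 2$, so the Menelaus condition reads
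\begin{equation}\label{menelaus}
\prod_{i=1}^m\mu_i=(-1)^{|E|}.
\end{equation}

\subsection{Equations and slope}

\begin{lem}\label{equations}
The curves of $\cS^\CC(\cP)$ are in bijection with the solutions $\alpha\in\CC^m/\CC(1,\dots,1)$ of
\begin{equation}\label{bethe}
\prod_{j\,:\,\omega_{ij}\neq0}(\alpha_i-\alpha_j)^{\omega_{ij}}=\mu_i\qquad(1\leqslant i\leqslant m),
\end{equation}
where $\alpha_i\neq\alpha_j$ whenever $\omega_{ij}\neq0$. The tangent line of the curve at $p_0$ is real if and only if the number
$$\ell(\alpha)=\sum_{a\colon i\to j}(\alpha_i-\alpha_j)$$
is real.
\end{lem}

\begin{proof}
Parametrize a curve of $\cS^\CC(\cP)$ so that $\infty$ maps to $p_0$, and let $\alpha_i$ map to $p_i$. The parametrization has the form $\varphi(t)=\gamma\prod_1^m(t-\alpha_i)^{n_i}$ with $\gamma\in N\otimes\CC^*$. The condition $\mu_0=1$ says that $\gamma=c^{n_0}$ for some $c\in\CC^*$, which is unique because $n_0$ is primitive. Replacing $t$ by $ct$ makes $\gamma=1$, and then $t$ is unique up to translation. The moment of $\varphi$ at $\alpha_i$ is the left side of \eqref{bethe}.

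Conversely, let $\alpha$ solve \eqref{bethe}. If $n_i=n_j$ with $i\neq j$, then $\mu_i\neq\mu_j$, so $\alpha_i\neq\alpha_j$. Thus $\varphi(t)=\prod(t-\alpha_i)^{n_i}$ meets the boundary transversally at $\cP$. It is birational onto its image, since $p_0$ has a single, unramified preimage.

Finally, take $e\in M$ with $\langle e,n_0\rangle=1$. The monomials $X=\chi^{\iota_{n_0}\omega}$ and $Y=\chi^e$ are real coordinates near $p_0$. We have $\omega(n_0,n_i)=\sum_j\omega_{ij}$, so $\sum_i\omega(n_0,n_i)\alpha_i=\ell(\alpha)$. Therefore
$$\varphi^*X=1-\ell(\alpha)t^{-1}+O(t^{-2}),\qquad \varphi^*Y=t^{-1}+O(t^{-2}),$$
and the tangent line is $X=1-\ell(\alpha)Y$.
\end{proof}

\subsection{The potential}

Let $T\subset(\CC^*)^E$ be defined by the monomial equations
\begin{equation}\label{torus}
\prod_{a\text{ with tail }i}y_a\prod_{a\text{ with head }i}(-y_a)^{-1}=\mu_i\qquad(1\leqslant i\leqslant m).
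\end{equation}
Choose a spanning tree of $G$. The coordinates outside the tree are free. Removing leaves one at a time, the first $m-1$ equations determine the coordinates on the tree, and the last equation follows from \eqref{menelaus}. So $T$ is a translate of the subtorus $\exp(H\otimes\CC)$, where $H\subset\RR^E$ is the space of flows on $G$. The orthogonal complement $H^\perp$ consists of the vectors $\delta\alpha$ with $(\delta\alpha)_a=\alpha_i-\alpha_j$ for $a\colon i\to j$. We set
$$W\colon T\to\CC,\qquad W(y)=\sum_{a\in E}y_a.$$

\begin{prop}\label{critical}
The map $\alpha\mapsto\delta\alpha$ is a bijection from $\cS^\CC(\cP)$ to the set of critical points of $W$, and $W(\delta\alpha)=\ell(\alpha)$. For generic $\cP$, all the critical points are non-degenerate.
\end{prop}

\begin{proof}
In logarithmic coordinates the tangent space of $T$ is $H\otimes\CC$, and $\mathrm dW(\xi)=\sum y_a\xi_a$. So $y\in T$ is critical exactly when $y=\delta\alpha$ for some $\alpha$, and then \eqref{torus} becomes \eqref{bethe}.

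The critical point is non-degenerate when $T$ and $H^\perp\otimes\CC$ meet transversally there. This means that $\alpha$ is a regular point of the map $\alpha\mapsto\mu$, with values in the variety \eqref{menelaus}. By generic smoothness this holds for all solutions when $\mu$ avoids a proper Zariski closed subset.
\end{proof}

We give $T$ the complete flat metric induced by $\sum|\mathrm dy_a/y_a|^2$, and write $\|y\|$ for the Hermitian norm of $y\in\CC^E$. The formula for $\mathrm dW$ shows that $\|\mathrm dW(y)\|$ is the distance from $y$ to $H^\perp\otimes\CC$.

\begin{lem}\label{tame}
The following properties hold.
\begin{enumerate}[label=(T\arabic*)]
\item The space $H^\perp$ contains a vector all of whose coordinates are positive.
\item There is $c_0>0$ such that $\|\mathrm dW(y)\|\geqslant c_0\|y\|$ for all $y\in T$ with $\|y\|$ large enough.
\end{enumerate}
\end{lem}

\begin{proof}
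For (T1), take $\delta h$ with $h$ as in \eqref{height}.

Suppose that (T2) fails. There is then a sequence in $T$ along which $\|y\|\to\infty$ and $y/\|y\|$ tends to a non-zero vector $\delta\alpha$. Let $I=\{i:\alpha_i=\alpha_1\}$, and let $J$ be its complement, which is not empty. For every edge $a$ between $I$ and $J$, the ratio $y_a/\|y\|$ has a non-zero limit. The product of the equations \eqref{torus} over $i\in I$ gives
$$\prod_{a\text{ from }I\text{ to }J}|y_a|\prod_{a\text{ from }J\text{ to }I}|y_a|^{-1}=\prod_{i\in I}|\mu_i|.$$
So there are as many edges from $I$ to $J$ as from $J$ to $I$. This says that $\omega(n_I,n_J)=0$, where $n_I=\sum_{i\in I}n_i$ and $n_J=\sum_{j\in J}n_j$. These two vectors lie in the same open half-plane, so they are positive multiples of one primitive vector. Their sum $-n_0$ is then not primitive, a contradiction.
\end{proof}

\section{Critical values of Laurent polynomials}\label{sec:morse}

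\subsection{Phases}

In this section $E$ is any finite set, $H\subset\RR^E$ is any rational subspace, of dimension $k$, and $T\subset(\CC^*)^E$ is any translate of $\exp(H\otimes\CC)$. We assume only that $W=\sum y_a$ satisfies (T1) and (T2). The statements are obvious for $k=0$, so we take $k\geqslant1$. We put
$$f=\im W,\qquad\text{so that}\qquad\|\nabla f\|=\|\mathrm dW\|.$$

Let $x\in H^\perp$ have positive coordinates. The function $\sum x_a\log|y_a|$ is constant on $T$. Hence $\{\|y\|\leqslant R\}$ is a compact subset of $T$, on which $\log|y_a|=O(\log R)$ as $R\to\infty$. By (T2), $\|\nabla f\|$ tends to infinity at infinity. In particular:
\begin{quote}
$(\ast)$ the critical set is compact, and $\|\nabla f\|$ has a positive lower bound on every closed set containing no critical point.
\end{quote}

\begin{defi}
For $\theta\in\RR^E$, let
$$L_\theta=\{y\in T\;:\;y_a\in e^{\ii\pi\theta_a}\RR_{>0}\text{ for all }a\}.$$
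We call $\theta$ a \emph{phase} if $L_\theta$ is not empty.
\end{defi}

Let $T_+\subset\RR_{>0}^E$ be the image of $T$ under $y\mapsto(|y_a|)_a$. It is a translate of $\exp H$. For a phase $\theta$ we have $L_\theta=e^{\ii\pi\theta}\,T_+$, which is a closed submanifold of $T$ diffeomorphic to $\RR^k$.

\subsection{Existence of a non-real critical value}

\begin{theo}\label{alternative}
Let $\theta\in[0,1]^E$ be a phase. Then $L_\theta$ contains a critical point of $W$, or $W$ has a critical value with positive imaginary part.
\end{theo}

\begin{proof}
Suppose that neither holds. The vector field $\nabla f/\sqrt{1+\|\nabla f\|^2}$ has norm less than $1$, so its flow $\psi_t$ is defined for all $t\in\RR$. The function $f$ does not decrease along this flow. By $(\ast)$, its rate of increase has a positive lower bound on every closed set without critical points.

The compact critical set is disjoint from the closed set $L_\theta$. So for some $\rho>0$ the closed $\rho$-neighborhood of $L_\theta$ contains no critical point. Since $f\geqslant0$ on $L_\theta$, there is $c>0$ such that $f\geqslant c$ on the closed submanifold $L'=\psi_\rho(L_\theta)$.

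Fix $r\in T_+$ and let $K=\{y\in T:|y_a|=r_a\text{ for all }a\}$. This compact torus of dimension $k$ meets $L_\theta$ transversally at one point. Hence $K'=\psi_\rho(K)$ meets $L'$ transversally at one point.

By assumption, $\{f\geqslant c/2\}$ contains no critical point. As $f$ is bounded on $K'$, the set $\psi_{-t}(K')$ lies in $\{f<c\}$ for large $t$, and is then disjoint from $L'$. This contradicts the homotopy invariance of the mod $2$ intersection number of a compact manifold with a closed submanifold.
\end{proof}

\begin{coro}
If all the critical values of $W$ are real, every connected component of $T\cap\RR^E$ contains a critical point.
\end{coro}

\begin{expl}
For $W=y_1+y_2+y_3$ on $y_1y_2y_3=1$, three of the four real quadrants contain no critical point. Accordingly, two of the three critical values are not real.
\end{expl}

\subsection{Counting critical values in a half-plane}\label{sec:counting}

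\begin{theo}\label{morse}
Assume that the critical points of $W$ are non-degenerate. Let $\theta^1,\dots,\theta^p\in(0,1)^E$ be phases which are pairwise distinct modulo $H$. Then $W$ has at least $p$ critical points at which $\im W>0$.
\end{theo}

Write $L_j=L_{\theta^j}$. Orient $T_+$, and hence all the $L_j$. Let $\Omega$ be the translation invariant holomorphic $k$-form on $T$ which restricts to the Euclidean volume form on each $L_j$.

On $L_j$ we have $f=\sum_a\sin(\pi\theta^j_a)|y_a|$. In logarithmic coordinates this function is positive, proper and strictly convex. For large $R$, the set $L_j\cap\{f\leqslant R\}$ is therefore a smooth convex body of diameter $O(\log R)$. Moreover $\int_{L_j}Q\,e^{\ii W}\Omega$ converges absolutely for every polynomial $Q(y)$.

\begin{lem}\label{independence}
Let $\lambda_1,\dots,\lambda_p\in\RR$. If $\sum_j\lambda_j\int_{L_j}Q\,e^{\ii W}\Omega=0$ for every polynomial $Q$, then all the $\lambda_j$ vanish.
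\end{lem}

\begin{proof}
For $\zeta\in\RR_{>0}^E$ put
$$\Phi_j(\zeta)=\int_{L_j}\exp\Big(\ii\sum_a\zeta_ay_a\Big)\,\Omega.$$
The integral converges uniformly in a complex neighborhood of each $\zeta$, so $\Phi_j$ is real analytic. The hypothesis says that the Taylor series of $\sum\lambda_j\Phi_j$ at $(1,\dots,1)$ is zero. Hence $\sum\lambda_j\Phi_j=0$ on $\RR_{>0}^E$.

Let $U$ be the set of $x\in H^\perp\otimes\CC$ with $\re x_a>0$ for all $a$. It is open, and non-empty by (T1). For $x\in U$, the function $r^x=\prod r_a^{x_a}$ takes a constant value $\kappa(x)\neq0$ on $T_+$. Multiplication identifies $\exp(H^\perp)\times T_+$ with $\RR_{>0}^E$, and preserves the Euclidean measures in logarithmic coordinates. By Fubini's theorem,
\begin{align*}
\kappa(x)\int_{\exp(H^\perp)}\Phi_j(\zeta)\,\zeta^x
&=\prod_a\int_0^\infty\exp\big(-e^{\ii\pi(\theta_a^j-1/2)}t\big)\,t^{x_a}\frac{\mathrm dt}{t}\\
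&=e^{-\ii\pi\langle\theta^j,x\rangle}\prod_a\Gamma(x_a)e^{\ii\pi x_a/2},
\end{align*}
all the integrals being absolutely convergent. Thus $\sum_j\lambda_je^{-\ii\pi\langle\theta^j,x\rangle}=0$ on $U$. The linear forms $\langle\theta^j,\cdot\rangle$ are distinct on $H^\perp$, so their exponentials are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{morse}]
Choose a regular value $c>0$ of $f$ such that $f>c$ on all the $L_j$. Choose $R_0>c$ larger than all the critical values of $f$ and than the minima of $f$ on the $L_j$, and so large that the inequality (T2) holds on $\{f\geqslant R_0\}$.

The metric is complete and $\|\nabla f\|$ tends to infinity at infinity, so $-f$ satisfies the Palais--Smale condition. By Morse theory \cite{Pal}, $\{f\geqslant c\}$ is obtained from $\{f\geqslant R_0\}$ by attaching one handle for each critical point with $f>c$. The number of these critical points is thus at least the dimension of
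$$H_k\big(\{f\geqslant c\},\{f\geqslant R_0\};\RR\big).$$
It suffices to show that the classes of the chains $L_j\cap\{f\leqslant R_0\}$ are independent in this space.

Put $C_R=\sum_j\lambda_j\,(L_j\cap\{f\leqslant R\})$. Suppose that $C_{R_0}=D+\partial B$, where $B$ and $D$ are smooth singular chains and $D$ is supported in $\{f\geqslant R_0\}$. We check the hypothesis of Lemma \ref{independence}.

On $\{f\geqslant R_0\}$ consider the vector field $V=\nabla f/\|\nabla f\|^2$. In logarithmic coordinates the Hessian of $f$ is $O(\|y\|)$. By (T2), both $V$ and its derivative are $O(1/\|y\|)$, hence $O(1/f)$. So the flow $\phi_t$ of $V$ is defined for all $t\geqslant0$, and satisfies
$$f\circ\phi_t=f+t,\qquad\|\phi_t(y)\|\leqslant\|y\|+At,\qquad\|\mathrm d\phi_t\|\leqslant(1+t/R_0)^A$$
for some constant $A$. The last bound follows from Gr\"onwall's inequality.

For $R\geqslant R_0$, the chain $D_R=C_R-\partial B=D+(C_R-C_{R_0})$ is supported in $\{f\geqslant R_0\}$. Its boundary $\partial C_R$ lies in $\{f=R\}$. So $C_R$ is homologous to the sum $D'_R$ of $\phi_R(D_R)$ and of the cylinder swept out by $\partial C_R$ during the time interval $[0,R]$, suitably oriented.

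The chain $D'_R$ lies in $\{f\geqslant R\}$. By convexity, the volumes of $C_R$ and $\partial C_R$ are $O((\log R)^k)$. The estimates on $\phi_t$ then show that the volume of $D'_R$, and the maximum of $\|y\|$ on it, grow at most polynomially with $R$. The form $Q\,e^{\ii W}\Omega$ is closed and $|e^{\ii W}|=e^{-f}$. Therefore
$$\int_{C_R}Q\,e^{\ii W}\Omega=\int_{D'_R}Q\,e^{\ii W}\Omega\longrightarrow0\qquad(R\to\infty).$$
By Lemma \ref{independence}, all the $\lambda_j$ vanish.
\end{proof}

\section{Scores and orientations}\label{sec:graphs}

We return to the graph $G$ and the torus $T$ of Section \ref{sec:curves}. Write $\mu_i=|\mu_i|e^{\ii\pi\sigma_i}$. By \eqref{menelaus}, $\sum\sigma_i\equiv|E|\pmod 2$.

\subsection{Scores of phases}

Given $\theta\in\RR^E$, split each edge $a$ between its ends, giving $\theta_a$ to the tail and $1-\theta_a$ to the head. The \emph{score} of the vertex $i$ is its total share,
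$$s_i(\theta)=\sum_{a\text{ with tail }i}\theta_a+\sum_{a\text{ with head }i}(1-\theta_a).$$
The affine map $s$ sends $[0,1]^E$ onto $Z_\Delta$, hence $(0,1)^E$ onto the relative interior of $Z_\Delta$. Two vectors have the same score exactly when they differ by an element of $H$.

The equations \eqref{torus} split into equations on moduli, which have a solution since $T$ is not empty, and equations on arguments. The latter give
\begin{equation}\label{phase}
\theta\text{ is a phase}\iff s_i(\theta)\equiv\sigma_i\pmod 2\quad\text{for all }i.
\end{equation}

\begin{lem}\label{tree}
Let $F$ be a spanning tree of $G$ and let $\theta\in\RR^E$ vanish on $F$.
\begin{enumerate}[label=(\alph*)]
\item One can replace the values of $\theta$ on $F$ by numbers in $[0,1)$ so that $s(\theta)\equiv\sigma\pmod 1$.
\item If $s(\theta)\equiv\sigma\pmod 1$, one can replace the values of $\theta$ on $F$ by numbers in $\{0,1\}$ so that $\theta$ becomes a phase.
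\end{enumerate}
\end{lem}

\begin{proof}
Choose the value on the edge at a leaf of $F$ so that the required congruence holds at that leaf. Remove the leaf and repeat. At the last vertex the congruence is automatic, because $\sum s_i(\theta)=|E|\equiv\sum\sigma_i\pmod2$.
\end{proof}

\subsection{The four families}

In the next lemma the directions of the edges are ignored, and two parallel edges form a cycle.

\begin{lem}\label{graph}
If $\Delta$ is not in the list of Theorem \ref{main}, then:
\begin{enumerate}[label=(\alph*)]
\item $G$ has a cycle whose edges can be removed without disconnecting $G$;
\item $G$ has two spanning trees with no common edge.
\end{enumerate}
\end{lem}

\begin{proof}
Property (a) passes from any connected subgraph $G'$ to $G$. So does property (b), provided every vertex outside $G'$ is joined to $G'$ by at least two edges.

\emph{Suppose that $|\omega_{ij}|\geqslant2$ for some $i,j$.} Every other vertex is joined to $\{i,j\}$ by at least two edges, so (b) holds. Two edges between $i$ and $j$ form a cycle. After their removal, $i$ and $j$ are still joined by a path in each of the following cases: $|\omega_{ij}|\geqslant3$; some vertex carries a vector other than $n_i$ and $n_j$; both $n_i$ and $n_j$ are repeated. What remains is family (ii).

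\emph{Suppose that $|\omega_{ij}|\leqslant1$ for all $i,j$.} The Pl\"ucker relation $\omega_{12}\omega_{34}-\omega_{13}\omega_{24}+\omega_{14}\omega_{23}=0$ cannot hold with six odd numbers. So there are two or three distinct vectors among $n_1,\dots,n_m$.

If there are three, they have the form $u$, $u+v$, $v$ for a basis $(u,v)$. If two of them are repeated, $G$ contains a wheel with hub $o$ and rim $1234$, and every other vertex has at least two neighbors in this wheel. The rim gives (a). The trees $\{o1,12,23,34\}$ and $\{o2,o3,o4,41\}$ give (b). If at most one vector is repeated, we are in family (iv), because the sum of $(u,(u+v)^k,v)$ is not primitive.

If there are two, $G$ is a complete bipartite graph whose parts have coprime sizes. If both sizes are at least $3$, it contains the complete bipartite graph on $\{x,y,z\}$ and $\{1,2,3,4\}$, and every other vertex has at least three neighbors there. The cycle $x1y2$ gives (a). The paths $1x2y3z4$ and $3x4y1z2$ give (b). Otherwise we are in family (i) or (iii).

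In each family, the parity of $k$ is forced by the primitivity of $n_0$.
\end{proof}

\section{Proofs of the results}\label{sec:proofs}

\subsection{Degrees outside the list}

\begin{proof}[Proof of the second part of Theorem \ref{main}]
By Lemma \ref{equations} and Proposition \ref{critical}, we need a non-real critical value of $W$. By Lemma \ref{tame} we may use Theorem \ref{alternative}.

\emph{Suppose that $\cP$ is totally real.} Then $\sigma\in\ZZ^m$. To $\theta\in\{0,1\}^E$ we associate a new orientation of $G$, in which each edge points away from the end that receives the share $1$.

Take a cycle as in Lemma \ref{graph}(a), and a spanning tree $F$ using none of its edges. Choose $\theta\in\{0,1\}$ outside $F$ so that the cycle becomes a directed cycle. By Lemma \ref{tree}(b), this extends to a phase $\theta\in\{0,1\}^E$.

Suppose that $L_\theta$ contains a critical point $\delta\alpha$. Its coordinates are real and $G$ is connected, so we may take $\alpha$ real. For an edge $a\colon i\to j$ of $G$, we have $\alpha_i<\alpha_j$ if $\theta_a=1$, and $\alpha_i>\alpha_j$ if $\theta_a=0$. So $\alpha$ increases strictly along every edge of the new orientation. This is impossible along a directed cycle. Hence $L_\theta$ contains no critical point, and Theorem \ref{alternative} gives a non-real critical value.

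\emph{Suppose that $\cP$ has a non-real point.} Take spanning trees $F_1,F_2$ as in Lemma \ref{graph}(b). Starting from $\theta=0$, apply Lemma \ref{tree}(a) to $F_1$ and then Lemma \ref{tree}(b) to $F_2$. This gives a phase $\theta\in[0,1]^E$. Some $\sigma_i$ is not an integer, so some $\theta_a$ lies in $(0,1)$, and $\im W>0$ on $L_\theta$. Both alternatives of Theorem \ref{alternative} now give a critical value with positive imaginary part.
\end{proof}

\subsection{Degrees in the list}

\begin{proof}[Proof of the first part of Theorem \ref{main}]
Changing the sign of $\omega$ if necessary, assume $\omega(u,v)=1$. Number the copies of $u$ from $1$ to $k$. Any one of the equations \eqref{bethe} follows from the others, and a real solution gives a real curve.

In families (i) and (ii), normalize $\alpha_m=0$. The equations are $\alpha_j=\mu_j$, respectively $\alpha_j^2=\mu_j$, for $1\leqslant j\leqslant k$. All the solutions are real when these $\mu_j$ are positive.

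Put $\eta=0$ in family (iii) and $\eta=1$ in family (iv), so that $k+\eta$ is odd. Normalize $\alpha_{k+1}=t$ and $\alpha_{k+2}=-t$. Take $\mu_j=\rho_j^2$ for $j\leqslant k$, with $0<\rho_1<\dots<\rho_k$. The first $k$ equations define the curve
$$\mathcal X=\{(t,\alpha_1,\dots,\alpha_k)\;:\;\alpha_j^2=t^2+\rho_j^2\text{ for all }j\}.$$
The next equation is $(2t)^\eta\prod_j(t-\alpha_j)^{-1}=\mu_{k+1}$. Since $(t-\alpha_j)(t+\alpha_j)=-\rho_j^2$, it can be written
$$g:=t^\eta\prod_{j=1}^k(t+\alpha_j)=\kappa,$$
where we are free to choose $\kappa\in\RR^*$. We take $\kappa=e^{-1}\prod\rho_j$. Then $t=0$ is not a solution, and in family (iii) we have $|\mu_{k+1}|\neq|\mu_{k+2}|$, so the points of the configuration are distinct.

The curve $\mathcal X$ has $2^k$ branches at infinity, indexed by $\varepsilon\in\{\pm1\}^k$, on which $\alpha_j\sim\varepsilon_jt$. Put $S_j=\eta+\varepsilon_1+\dots+\varepsilon_j$. On the branch $\varepsilon$, the function $g$ behaves like $t^{S_k}$. As $S_k$ is odd, $g$ is not constant on any component. So the number of complex solutions is at most
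$$D=\sum_\varepsilon\max(S_k,0).$$

We now count real solutions. The involution $(t,\alpha)\mapsto(-t,-\alpha)$ changes the sign of $g$. So the real solutions correspond to the real points of $\mathcal X$ with $t>0$ and $|g|=\kappa$. Writing $\alpha_j=\varepsilon_j\sqrt{t^2+\rho_j^2}$, these are the pairs $(\varepsilon,t)$ such that $t$ is a positive zero of
$$F_\varepsilon(t)=1+\eta\log t+\sum_{j=1}^k\varepsilon_j\arsinh(t/\rho_j).$$

Choose $t_0<\rho_1<t_1<\dots<\rho_k<t_k$ successively, each large enough. Once $\rho_1,\dots,\rho_j$ are fixed, the sum of the terms of $F_\varepsilon$ not involving the later $\rho$'s is $S_j\log t+O(1)$ for large $t$. The later terms are as small as we wish at $t_j$. We can thus arrange that, for every $\varepsilon$, the number $F_\varepsilon(t_j)$ has the sign of $S_j$ whenever $S_j\neq0$. Near $t=0$ the function $F_\varepsilon$ has sign $(-1)^\eta$. So it has at least as many positive zeros as the sequence
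$$(-1)^\eta,\ S_0,\ S_1,\ \dots,\ S_k$$
has sign changes.

Choose $\varepsilon$ uniformly at random, and let $\nu$ be the expected number of indices $0\leqslant j<k$ with $S_j=0$. There are $\eta$ sign changes between the first two terms. Any further sign change follows a zero, and each zero is followed by one with probability $1/2$. So the expected number of sign changes is $\eta+\nu/2$. On the other hand, the expected increase of $\max(S_j,0)$ in one step is $1/2$ if $S_j=0$, and $0$ otherwise. So the expectation of $\max(S_k,0)$ is also $\eta+\nu/2$.

There are therefore at least $D$ real solutions, and all the solutions are real. Both counts persist under small real perturbations of the $\rho_j$ and of $\kappa$, which gives an open set of configurations.
\end{proof}

\subsection{The number of non-real curves}

\begin{proof}[Proof of Theorem \ref{count}]
Each of the $z(\cP)$ points of $Z_\Delta$ is the score of some $\theta\in(0,1)^E$, which is a phase by \eqref{phase}. These phases are distinct modulo $H$, since their scores are distinct. By Proposition \ref{critical} and Theorem \ref{morse}, at least $z(\cP)$ curves have $\im\ell>0$. Their conjugates also pass through $\cP$, and have $\im\ell<0$. This proves the first statement.

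Now let $\Delta=\Delta_{d,d+1}$, so that $m=2d+1$ and $G$ is the complete bipartite graph $K_{d,d+1}$. The system \eqref{bethe} reduces to $2d$ polynomial equations of degree at most $d+1$ in $2d$ unknowns. By B\'ezout's theorem there are at most $(d+1)^{2d}$ curves.

For a set $I$ of vertices, let $e(I)$ be the number of edges between $I$ and its complement. Use the coordinates $x_i=s_i-\deg(i)/2$. By the standard inequalities for a sum of segments $[\mathbf e_i,\mathbf e_j]$ (see \cite[Section 6]{Pos}), the relative interior of $Z_\Delta$ is given by
$$\sum_ix_i=0,\qquad\sum_{i\in I}x_i<\frac{e(I)}2\quad\text{for all proper non-empty }I.$$
The smallest non-zero eigenvalue of the Laplacian of $K_{d,d+1}$ is $d$, so $e(I)\geqslant d\,|I|(m-|I|)/m$. When $\sum x_i=0$, we also have
$$\sum_{i\in I}x_i=\frac1m\sum_{i\in I,\ j\notin I}(x_i-x_j).$$
Hence $x$ is an interior point as soon as $\sum x_i=0$ and $\max x_i-\min x_i<d/2$.

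Consider the vectors $x$ with $\sum x_i=0$ and $s\equiv\sigma\pmod2$. They exist because $\sum\sigma_i\equiv|E|\pmod2$. Let $x^0$ be one of minimal norm. Then $\max x^0_i-\min x^0_i\leqslant2$, since otherwise we could move $2$ from the largest coordinate to the smallest.

Put $b=\lfloor d/8\rfloor-1$. For each $w\in\{-b,\dots,b\}^m$ with zero sum, $x^0+2w$ is an interior point satisfying the same congruences. Zero is the most frequent value of $\sum w_i$ on this box. So, for large $d$,
$$z(\cP)\geqslant\frac{(2b+1)^m}{2bm+1}\geqslant\frac{(d/4-3)^{2d+1}}{d^2}\geqslant(d/5)^{2d}.\qedhere$$
\end{proof}

\end{document}
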